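\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the exact threshold for cavity formation\\ in viscous compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study radial outflows of the three-dimensional barotropic Navier--Stokes equations with
constant viscosities and constant initial density $\bar\rho$, and ask which initial velocities
open a ball of vacuum at the center. Velocities bounded by $A/r$ do not, however large $A$ is.
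For velocities that exceed this scale by a slowly varying factor we derive an integral test.
The test is computed from the data by means of a convex envelope and does not involve the
pressure law. For $u_0\sim Kr^{-1}\log\log(1/r)$ it gives the critical value
$K=27\nu/(2\bar\rho)$, where $\nu$ is the longitudinal viscosity. We also determine the
asymptotic radius of the cavity. The solutions are finite energy weak solutions on a short time
interval, obtained as limits of smooth flows.
\end{abstract}

\section{Introduction}

The density $\rho$ and the velocity $\bu$ of a viscous barotropic gas satisfy
\begin{equation}\label{NS}
\begin{aligned}
\rho_t+\dv(\rho\bu)&=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p&=\mu\Delta\bu+(\mu+\mu')\nabla\dv\bu ,
\end{aligned}
\end{equation}
where $p=\kappa\rho^\gamma$ with $\kappa>0$, $\gamma\ge1$, and the viscosities are constants with
$\mu>0$, $2\mu+3\mu'\ge0$. We pose \eqref{NS} in a ball $\Omega\subset\mathbb R^3$, with $\bu=0$
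on the boundary and with the radial data
\begin{equation}\label{data}
\rho(y,0)=\bar\rho,\qquad \bu(y,0)=u_0(r)\,\frac yr,\qquad r=|y| .
\end{equation}
Radial flows depend on the viscosities only through $\nu=2\mu+\mu'$. We choose units in which
$\nu$, $\bar\rho$ and the radius of $\Omega$ equal one. Then $ru_0(r)$ is the Reynolds number of
the data at the scale $r$.

Finite energy weak solutions exist globally for $\gamma>3/2$ \cite{Lions,FNP}, and in the radial
case for $\gamma>1$ \cite{JZ}. Their density is allowed to vanish. In one dimension no vacuum
appears unless it is present initially \cite{KS,HS}. In several dimensions, the radial solutions
of Hoff \cite{Hoff}, Hoff and Jenssen \cite{HJ} and Chen, Huang and Zhu \cite{CHZ} may contain an
empty ball $\{r<R(t)\}$, and these constructions leave open when $R(t)$ is positive. Xin and Yuan
\cite{XY} exclude vacuum away from the center, and also under a regularity condition on the
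solution. Novotn\'y and Pokorn\'y \cite{NP} show that the measure of the vacuum set is continuous
in time. A numerical study is given in \cite{DGJ}. Conditions \emph{on the data} that exclude
vacuum come from local well-posedness, for instance in the critical space $B^{1/2}_{2,1}$
\cite{Danchin}, which narrowly misses $u_0\sim1/r$. For a heat-conducting gas, Germain and
Iwabuchi \cite{GI} treat $u_0=U/r$ under smallness assumptions and find self-similar flows whose
density vanishes at one point. For certain density-dependent viscosities an additional entropy
rules out cavitation \cite{CZZ}, but that structure is absent from \eqref{NS}.

In nonlinear elasticity the corresponding question has a sharp answer. Ball \cite{Ball} found a
critical stretch for static cavitation, and Pericak-Spector and Spector \cite{PS} constructed
self-similar cavities that grow out of a uniform state. Miroshnikov and Tzavaras \cite{MT}
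computed the dynamic threshold; their work motivates our question and resembles ours in outline. They describe the
motion near the cavity by the specific volume and the principal stretches, rescale so that a
simpler inner problem appears, and pass from the inner problem to the threshold by a tail
estimate that is uniform in the scaling parameter.

The purpose of this article is to locate the threshold for cavitation in \eqref{NS}. Here the
flow is not self-similar and the scaling parameter is the inverse of the local Reynolds number.
The inner problem turns out to be the dynamics of sticky particles.

We describe the results in more detail. The size of the data is measured by a slowly varying
function $a$, and $A\ge1$ is a constant:
\begin{align}
&a\in C^1(0,1],\qquad a\ge1,\qquad a'\le0,\qquad \lim_{r\to0}ra'(r)=0,\tag{H0}\label{H0}\\
&u_0\in C^\infty(0,1],\qquad u_0=0\ \text{near } r=1,\qquad 0\le u_0\le A\,a(r)/r .
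\tag{H1}\label{H1}
\end{align}
Such data have finite energy. Our first result, Theorem \ref{thm:crit}, is that for $a\equiv1$
no cavity opens, whatever the value of $A$. To go beyond this case we assume
\begin{equation}\tag{H2}\label{H2}
\lim_{r\to0}a(r)=\infty,\qquad u_0'\le A\,a(r)/r^2,\qquad
u_0\ge a(r)/(Ar)\ \text{ for small } r .
\end{equation}
No limit is required of $ru_0/a$. Extend $u_0$ by zero, and let $Z(x,t)$ be the convex envelope,
in the mass variable $m=x^3/3$, of
\[
Z^0(x,t)=\int_0^x\big(y+tu_0(y)\big)y^2\,dy .
\]
Then $\partial_mZ$ is the position of the particle $x$ in the sticky particle flow
\cite{ERS,BG,NSa}, and $\partial_tZ$ is the momentum of the particles inside it. Define
\begin{equation}\label{Piintro}
\Pi(x)=-\int_0^\infty\frac{\partial_t^2Z}{(\partial_mZ)^2}(x,t)\,dt\ \ge0 ,
\end{equation}
where $\partial_t^2Z$ is a measure in $t$. In Theorem \ref{thm:test} we prove that, for
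$0<t\le T$,
\begin{equation}\label{test}
\begin{aligned}
R(t)>0\quad&\text{if}\quad\int_0e^{-(1-\beta)\Pi(x)}\,\frac{dx}x<\infty
\quad\text{for some }\beta\in(0,1),\\
R(t)=0\quad&\text{if}\quad\int_0e^{-(1+\beta)\Pi(x)}\,\frac{dx}x=\infty
\quad\text{for some }\beta\in(0,1).
\end{aligned}
\end{equation}
When $u_0\sim Kr^{-1}\log\log(1/r)$ the function $\Pi$ can be evaluated (Corollary \ref{cor}).
There is no cavity for $K<K_{cr}$ and there is one for $K>K_{cr}$, where in the original units
\begin{equation}\label{Kcr}
K_{cr}=\frac{27\,\nu}{2\,\bar\rho}.
\end{equation}
Above the threshold, $R(t)\sim3\big(\tfrac K2\,t\log\log\tfrac1t\big)^{1/2}$ as $t\to0$. All these
data belong to $L^s$ for every $s<3$, and their energy can be made arbitrarily small by a cutoff.

The central quantity is the ratio $\lambda=xr_x/r$ of the radial to the transverse stretch of the
particle map $r(x,t)$. A cavity is present exactly when $\int_0\lambda\,dx/x<\infty$. The
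particle $x$ is overtaken by a thin dense shell at a time of order $x^2/a(x)$. It is flattened
while the shell decelerates, and after that its shape hardly changes. We show that the final
value of $\log\lambda$ is $-(1+o(1))\Pi(x)$.

We use the effective viscous flux \cite{Hoff,Lions}, a
representation of the density that goes back to \cite{KS}, and a one-sided bound of Oleinik
type. For one-dimensional pressureless flow, such a bound and the associated inviscid limit
were studied by Boudin \cite{Boudin}.

Section \ref{sec2} contains the equations of radial flow and the regularized problem. Uniform
bounds are derived in Section \ref{sec3}. In Section \ref{sec4} we rescale and identify the
limit. The main theorems are stated and proved in Section \ref{sec5}.

\section{The equations of radial flow}\label{sec2}

For $\bu=u(r,t)y/r$ we set
\[
q=\frac ur,\qquad D=u_r+2q,\qquad \sigma=D-p,\qquad v=\frac1\rho,\qquad
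\av f=\frac3{r^3}\int_0^rf\,s^2\,ds .
\]
A dot denotes the material derivative. The system \eqref{NS} reads
\begin{equation}\label{rad}
\dot v=vD,\qquad \dot u=v\sigma_r,\qquad u(0,t)=u(1,t)=0 .
\end{equation}
Let $r(x,t)$ be the position of the particle that starts at $x$, and let $m=x^3/3$. Then
$dm=x^2dx=\rho r^2dr$ and
\begin{equation}\label{lam}
v=\frac{r^2r_x}{x^2},\qquad \lambda:=\frac{xr_x}{r}=\frac{vx^3}{r^3},\qquad
\log\frac{r(x_2,t)}{r(x_1,t)}=\int_{x_1}^{x_2}\lambda\,\frac{dx}x .
\end{equation}
We will need the following integrals over the particles inside $x$:
\[
P=\int_0^xu\,dm,\qquad Y=\int_0^xru\,dm,\qquad \cK=\int_0^xu^2\,dm .
\]

\begin{lemma}
For a smooth solution with positive density, and with $z=q-\frac13\av p$,
\begin{align}
(\log\lambda)^{\textstyle\cdot}&=\Big(\frac Y{r^3}\Big)^{\textstyle\cdot}
 +\frac{3qY-\cK}{r^3}+p-\av p,\label{idlam}\\
\dot P&=r^2\sigma-2\int_0^r\sigma\,s\,ds,\label{idP}\\
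(\log v)_x&=\frac{x^2u}{r^2}-u|_{t=0}+2\int_0^t\frac{x^2u^2}{r^3}\,dt'+\int_0^tp_x\,dt',
\label{idv}\\
\dot\sigma&=\dv(v\nabla\sigma)-u_r^2-2q^2+\gamma pD,\label{idsig}\\
\dot z&=v\Big(z_{rr}+\frac4rz_r\Big)-q^2+q\av p+\frac{\gamma-1}3\av{pD}.\label{idz}
\end{align}
\end{lemma}

\begin{proof}
Since $\av D=3q$, we have $(\log\lambda)^{\textstyle\cdot}=D-3q=\sigma-\av\sigma+p-\av p$. Also
\[
r^3(\sigma-\av\sigma)=\int_0^rs^3\sigma_s\,ds=\int_0^xr\dot u\,dm=\dot Y-\cK ,
\]
which gives \eqref{idlam}. Identity \eqref{idP} follows from $\dot P=\int_0^rs^2\sigma_s\,ds$.
For \eqref{idv}, differentiate $\log v=\int_0^t(\sigma+p)\,dt'$ in $x$ and use
$\sigma_x=x^2\dot u/r^2=x^2[(u/r^2)^{\textstyle\cdot}+2u^2/r^3]$. The divergence of the momentum
equation, together with $\dot p=-\gamma pD$, gives \eqref{idsig}. Finally $3z=\av\sigma$, so
$\sigma=3z+rz_r$ and $\dot q=v(z_{rr}+4z_r/r)-q^2$. From $\av p=3r^{-3}\int_0^xpv\,dm$ we get
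$\av p^{\textstyle\cdot}=-3q\av p+(1-\gamma)\av{pD}$, and \eqref{idz} follows.
\end{proof}

\noindent{\bf The function $a$.} By \eqref{H0}, for $0<s\le1$ and every $\eta>0$,
\begin{equation}\label{slow}
a(sx)\le a(x)+C\log\tfrac1s,\qquad a(x)\le\eta\log\tfrac1x+C_\eta .
\end{equation}
Moreover $a(sx)/a(x)\to1$ as $x\to0$, locally uniformly in $s>0$.

\medskip
\noindent{\bf The regularized problem.} Fix a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on
$[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Let $(\rho^\delta,u^\delta)$ be the solution with
initial density $1$ and initial velocity $u_0^\delta=\zeta(r/\delta)u_0$. We use the following
result of Cho, Choe and Kim \cite{CCK}. In a smooth bounded domain, smooth compatible data
generate a unique local strong solution, and it continues as long as
$\|\rho\|_{W^{1,6}}+\|\bu\|_{H^1}$ stays bounded. By uniqueness our solution is radial. The data
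have positive density and are compatible to all orders, so by standard regularity theory (cf.\
\cite{CK}) the solution is smooth, with positive density, for as long as it exists.

Let $H(\rho)=p/(\gamma-1)$ if $\gamma>1$ and $H(\rho)=\kappa\rho\log\rho$ if $\gamma=1$. With
$\cD(t)=\int_0^1D^2r^2dr=\int_0^1(u_r^2+2q^2)r^2dr$, the energy identity gives
\begin{equation}\label{energy}
\int_0^1\big(\tfrac12\rho u^2+H(\rho)\big)r^2dr+\int_0^t\cD\,dt'
=\int_0^1\big(\tfrac12(u_0^\delta)^2+H(1)\big)r^2dr\le C .
\end{equation}
We choose $t_\delta\in(0,\delta^2]$ so that $D\le4/t_\delta$ at $t=0$. Under \eqref{H2} we can,
and do, take $t_\delta=c\,\delta^2/a(\delta)$ with $c$ independent of $\delta$. We write
\[
\theta=t+t_\delta .
\]

\section{Uniform bounds for the regularized solutions}\label{sec3}

In this section we assume \eqref{H0}, \eqref{H1}, drop the index $\delta$, and work on an
interval $[0,T_*]$ on which the solution exists and
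\begin{equation}\label{boot}
\rho\le\theta^{-1/10},\qquad p\le\theta^{-1/10}.
\end{equation}
This assumption is removed in Proposition \ref{prop:close}. We require $\delta,T_*\le T_0$. The
small number $T_0$ and all constants depend on $a,u_0,\kappa,\gamma$, but not on $\delta$ or
$T_*$. In particular we may assume
\begin{equation}\label{pint}
\int_0^{T_*}\sup_rp\,dt\le1 .
\end{equation}

\begin{lemma}\label{lem:max}
We have
\begin{equation}\label{oleinik}
D\le\frac5\theta,\qquad -\theta^{-2/3}\le q\le\frac2\theta,\qquad r(x,t)\ge\frac x2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Initially $\sigma<4/\theta$. Suppose that $\sigma=4/\theta$ for the first time at
some point. There $\sigma_r=0$ and $\Delta\sigma\le0$. This is true also at $r=1$, where
$\sigma_r=\rho\dot u=0$. At that point $D\ge4/\theta$, so $\gamma p\le D/24$ if $T_0$ is small.
Since $u_r^2+2q^2\ge D^2/3$, equation \eqref{idsig} gives
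$\sigma_t\le-\frac7{24}D^2<-4/\theta^2$, a contradiction. Hence $D\le5/\theta$ and
$q=\frac13\av D\le2/\theta$.

\emph{Step 2.} We show that $z+F\phi>0$, where
\[
\phi=(\theta^{11/10}+r^2)^{-1/2},\qquad F(t)=F_0+\int_0^t\cD\,dt'+\theta^{1/4}.
\]
At $t=0$ we have $z\ge-\kappa/3$. At $r=1$ we have $z=-\int_0^1pr^2dr\ge-C$, by \eqref{energy} or
by conservation of mass. As $\phi\ge1/\sqrt2$, we can fix $F_0$ so that the claim holds at $t=0$
and at $r=1$. Then $F\le C$ by \eqref{energy}.

Suppose that $z+F\phi$ vanishes for the first time at a point with $r<1$. We have
\[
\phi_{rr}+\frac4r\phi_r\le-2\phi^3,\qquad \phi_t\ge-\theta^{1/10}\phi^3\ge-v\phi^3,\qquad
u\phi_r=-qr^2\phi^3 .
\]
At that point $(z+F\phi)^{\textstyle\cdot}\le0$, and \eqref{idz} yields
\begin{equation}\label{touch}
F'\phi\le Fq\,r^2\phi^3+q^2+\theta^{-1/10}|q|+\gamma\theta^{-1/10}\av{|D|}.
\end{equation}
There $q=-F\phi+\frac13\av p$, so $q\le\theta^{-1/10}$ and $|q|\le C\phi+\theta^{-1/10}\le1/\theta$.
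The first three terms on the right of \eqref{touch} are therefore at most $C\theta^{-11/20}\phi$.
For the last term we have the two bounds
\[
\av{|D|}=2\av{D_+}-3q\le13/\theta,\qquad \av{|D|}\le\sqrt3\,r^{-3/2}\cD^{1/2},
\]
which imply $r\av{|D|}\le C\theta^{-1/3}\cD^{1/3}$. Since $1/\phi\le\theta^{1/2}+r$, we obtain
\[
F'\le C\theta^{-3/5}+C\theta^{-13/30}\cD^{1/3}\le\cD+C\theta^{-13/20}.
\]
For small $T_0$ this contradicts $F'=\cD+\frac14\theta^{-3/4}$. Thus
$q\ge z\ge-C\theta^{-11/20}\ge-\theta^{-2/3}$. The last bound in \eqref{oleinik} follows from
$(\log r)^{\textstyle\cdot}=q$.
\end{proof}

The energy inside a small ball stays comparable to its initial size.

\begin{lemma}\label{lem:loc}
For $0<L\le1$,
\begin{equation}\label{loc}
\int_0^L\rho u^2r^2dr+\int_0^t\!\!\int_0^LD^2r^2\,dr\,dt'\le C\,a(L)^2L .
\end{equation}
Consequently
\begin{equation}\label{disp}
\cK(x,t)\le C\,a(x)^2\,r(x,t),\qquad r(x,t)\le4x+C\,\frac{a(x)^2t^2}{x^3}.
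\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=L^2/(L^2+r^2)$. Then $0\le-r\chi'\le2\chi$ and $(r^2\chi')'\le2\chi$. Multiplying
$\rho\dot u=\sigma_r$ by $\chi ur^2$ and integrating over $(0,1)$ gives
\[
\frac d{dt}\int\tfrac12\chi\rho u^2r^2+\int\chi(u_r^2+2q^2)r^2
=\tfrac12\int(r^2\chi')'u^2+\tfrac12\int\chi'\rho u^3r^2+\int p\,(\chi r^2u)_r .
\]
The first term on the right is at most $\int\chi q^2r^2$. By \eqref{oleinik} the second is at most
$\theta^{-2/3}\int\chi\rho u^2r^2$. By \eqref{boot} the third is at most
$\frac12\int\chi(u_r^2+q^2)r^2+C\theta^{-1/5}L^2$. Initially
$\int\chi u^2r^2\le A^2\int\chi a^2\le Ca(L)^2L$, by \eqref{slow}. Gronwall's lemma gives
\eqref{loc}.

The bound on $\cK$ is \eqref{loc} with $L=\max(x,r)\le2r$. Suppose next that $L:=r(x,t)>4x$. Every
particle in $[x,2x]$ starts below $L/2$ and reaches $L$ by time $t$. For each of them,
$(L/2)^2\le t\int_0^tu^2\,1_{\{r\le L\}}\,dt'$. Integrating with respect to $dm$ over $[x,2x]$ and
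using \eqref{loc}, we find $x^3L^2\le Ct^2a(x)^2L$.
\end{proof}

The first estimate in the next lemma is the uniform tail bound. It shows that the shape of a
fluid element changes little, on the scale $a(x)$, once $t\gg x^2/a(x)$.

\begin{lemma}\label{lem:tail}
For $0<x\le1$ and $0<s\le t\le T_*$,
\begin{gather}
|\log\lambda(x,t)-\log\lambda(x,s)|\le C\,\frac{x^2}s+1,\label{tail}\\
|\log\lambda(x,t)|\le C\,a(x).\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{oleinik}, $|q|\le2/t$. Hence $|Y|\le2mr^2/t$ and $\cK\le4mr^2/t^2$. Integrating
\eqref{idlam} over $[s,t]$ and using $r\ge x/2$ and \eqref{pint} gives \eqref{tail}.

For $t\le x^2/a(x)$, \eqref{disp} gives $r\le Cx$, $\cK\le Ca(x)^2x$ and
$|Y|\le r(m\cK)^{1/2}\le Ca(x)x^3$. Moreover
\begin{equation}\label{qint}
\int_0^t|q|\,dt'=\log\frac rx+2\int_0^tq_-\,dt'\le\log\frac rx+6\theta^{1/3}.
\end{equation}
Integrating \eqref{idlam} over $[0,t]$ proves \eqref{crude} for such $t$. For later times use
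\eqref{tail} with $s=x^2/a(x)$.
\end{proof}

\section{Rescaling and the inner problem}\label{sec4}

\subsection{The limiting system: sticky particles}

Let $U\ge0$ be locally bounded on $(0,\infty)$ and $dm$-integrable near $0$, and let the
distribution $U'$ be locally bounded above. Set
\[
P_U^0(x)=\int_0^xU\,dm,\qquad Z_U^0(x,t)=\frac{x^4}4+tP_U^0(x).
\]
Let $Z_U(\cdot,t)$ be the largest minorant of $Z_U^0(\cdot,t)$ that is convex in
$m\in[0,\infty)$. Put $r_U=\partial_mZ_U$, and let $P_U$ be the right derivative of $Z_U$ in $t$,
with the convention $P_U(x,0-)=P_U^0(x)$. Define the Stieltjes integrals in time
\[
\Pi_U(x;\tau)=-\int_{[0,\tau]}\frac{dP_U(x,t)}{r_U(x,t)^2},\qquad
\Pi_U(x)=\lim_{\tau\to\infty}\Pi_U(x;\tau).
\]
The function $\Pi$ in \eqref{Piintro} is $\Pi_{u_0}$.

\begin{lemma}\label{lem:sticky}
\begin{itemize}
\item[(i)] $Z_U(\cdot,t)$ is the only continuous function $Z\le Z_U^0(\cdot,t)$ that is convex in
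$m$, vanishes at $0$, is affine in $m$ on each component of $\{Z<Z_U^0\}$, and has $Z/m\to\infty$.
\item[(ii)] $r_U$ is continuous for $x>0$, $t\ge0$, and $r_U\ge3x/4$. The function $P_U$ is
nonincreasing in $t$, and $0\le P_U\le P_U^0$.
\item[(iii)] $0\le\Pi_U(x)-\Pi_U(x;\tau)\le x^2/\tau$.
\item[(iv)] If $1/(Ax)\le U\le A/x$, then $\Pi_U(1)>0$.
\item[(v)] If $U_j\to U$ in $L^1_{loc}([0,\infty),dm)$, all of these functions being as above,
then $\Pi_{U_j}(x)\to\Pi_U(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $x^4/4$ is convex in $m$, we have $x^4/4\le Z_U\le Z_U^0$, and $Z_U$ has the stated
properties. If $Z$ has them, the components of $\{Z<Z_U^0\}$ are bounded and $Z=Z_U^0$ at their
endpoints. So every convex minorant lies below $Z$.

(ii) $Z_U(x,\cdot)$ is an infimum of convex combinations of nondecreasing affine functions of $t$.
It is thus concave and nondecreasing, and the claims on $P_U$ follow. At a point $m>0$ where
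$Z_U=Z_U^0$, a convex function touches a locally semiconcave one from below, so $Z_U$ is
differentiable in $m$ there. Elsewhere it is locally affine. Derivatives of convex functions
converge wherever the limit is differentiable, so $r_U$ is jointly continuous. By convexity,
$r_U\ge Z_U/m\ge3x/4$.

(iii) For $t\ge\tau$ we have $r_U\ge Z_U(x,\tau)/m$, while $P_U(x,\tau)\le Z_U(x,\tau)/\tau$. The
difference is therefore at most $m^2/(\tau Z_U(x,\tau))\le4x^2/(9\tau)$.

(iv) If $\Pi_U(1)=0$, then $P_U(1,\cdot)$ is constant and $Z_U(1,t)\ge t/(2A)$. But convexity gives
$Z_U(1,t)\le X^{-3}Z_U^0(X,t)\le X/4+At/(2X)$ for all $X\ge1$. For $X=2A^2$ and large $t$ this is a
contradiction.

(v) The convex functions $Z_{U_j}(\cdot,t)$ are locally uniformly Lipschitz, and every limit point
has the properties in (i). Hence $Z_{U_j}\to Z_U$ locally uniformly in $(x,t)$. It follows that
$r_{U_j}(x,\cdot)\to r_U(x,\cdot)$ locally uniformly, and that $P_{U_j}(x,\tau)\to P_U(x,\tau)$ at
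every continuity point $\tau>0$. By Helly's theorem $\Pi_{U_j}(x;\tau)\to\Pi_U(x;\tau)$ at those
points, and (iii) completes the proof.
\end{proof}

\noindent{\bf The self-similar inner solution.} For $U=1/x$ we have $Z_U^0/m=3x/4+3t/(2x)$. This is
smallest at $x=\sqrt{2t}$, and $Z_U^0$ is convex beyond that point. Thus
\begin{equation}\label{inner}
(r_U,P_U)=
\begin{cases}
\big(3\sqrt{t/2},\ x^3/(2\sqrt{2t})\big),& x\le\sqrt{2t},\\
\big(x+t/x,\ x^2/2\big),& x\ge\sqrt{2t}.
\end{cases}
\end{equation}
This is an empty ball bounded by a shell that sweeps up the incoming particles. We find
\begin{equation}\label{227}
\Pi_U(1)=\frac29\int_{1/2}^\infty(2t)^{-5/2}\,dt=\frac2{27}.
\end{equation}

\subsection{Convergence to the inner solution}

From now until the end of this section we assume \eqref{H0}--\eqref{H2}. For a sequence
$\ell_j\to0$ let
\[
\eps_j=1/a(\ell_j),\qquad U_j(x)=\eps_j\ell_j\,u_0(\ell_jx).
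\]
By the one-sided bound in \eqref{H2}, a subsequence of $U_j$ converges in
$L^1_{loc}([0,\infty),dm)$ to a function $U$ with
\begin{equation}\label{prof}
1/(Ax)\le U\le A/x,\qquad U'\le A/x^2 .
\end{equation}
We call $U$ a \emph{limit profile}. A change of variables and Lemma \ref{lem:sticky}(v) give
\begin{equation}\label{Piscale}
\eps_j\Pi(\ell_j)=\Pi_{U_j}(1)\to\Pi_U(1).
\end{equation}

Let $\delta_j/\ell_j\to0$. In the solution with $\delta=\delta_j$ we measure $x$ and $r$ in units of
$\ell_j$, time in units of $\eps_j\ell_j^2$, velocity in units of $(\eps_j\ell_j)^{-1}$, and
$\sigma,p$ in units of $(\eps_j\ell_j)^{-2}$. The quantities $v$ and $\lambda$ are unchanged. In the
new variables $\sigma=\eps_jD-p$, identity \eqref{idP} keeps its form, and the left side of
\eqref{idlam} is multiplied by $\eps_j$. The new initial velocities tend to $U$ in
$L^1_{loc}([0,\infty),dm)$.

\begin{proposition}\label{prop:inv}
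Suppose that \eqref{boot} holds on the time intervals that rescale to $[0,S]$. Then, in the
rescaled variables and for each $x>0$:
\begin{itemize}
\item[(i)] $r_j(x,\cdot)\to r_U(x,\cdot)$ uniformly on $[0,S]$;
\item[(ii)] $\eps_j\log\lambda_j(x,\tau)\to-\Pi_U(x;\tau)$ at every continuity point
$\tau\in(0,S)$ of $P_U(x,\cdot)$.
\end{itemize}
\end{proposition}

\begin{proof}
We mostly omit the index $j$. Fix $N>1$. Constants may depend on $N$ and $S$, and $o(1)$ denotes
quantities that tend to zero as $j\to\infty$, uniformly on $[1/N,N]\times[0,S]$. Lemmas
\ref{lem:max} and \ref{lem:loc}, with \eqref{pint} and \eqref{qint}, give
\begin{equation}\label{facts}
\begin{gathered}
\frac x2\le r\le C,\qquad \cK+|Y|+|P|\le C,\qquad
\eps\int_0^S\!\!\int_0^{r(x,t)}D^2s^2\,ds\,dt\le C,\qquad \int_0^S\sup p\,dt\le\eps,\\
D\le\frac5t,\qquad |q|\le\frac2t,\qquad \int_0^Sq_-\,dt=o(1),\qquad
\int_0^t|q|\,dt'\le\log\frac rx+o(1).
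\end{gathered}
\end{equation}
Put $G=\eps\log v$. Then $G=\eps\log\lambda+o(1)$ and $\dot G=\sigma+p$. By \eqref{crude},
$|G|\le C$.

\emph{Step 1: $G$ is almost nonincreasing in time.} The bound on $\cK$ gives
$\int_0^{N+1}(r-x)^2dm\le Ct^2$. Since $r$ increases with $x$, a deviation $h=|r-x|$ at one point
forces a deviation of at least $h/2$ on an adjacent interval of length $\min(h,1)/2$. Hence
\begin{equation}\label{early}
|r-x|\le Ct^{2/3},\qquad \int_0^t|q|\,dt'\le Ct^{2/3}+o(1).
\end{equation}
Integrating \eqref{idlam} we obtain
\[
G=W+O(t^{2/3})+o(1),\qquad W(x,t):=x^{-3}\big(Y(x,t)-Y(x,0)\big).
\]
By the bound on $\cK$, the functions $W(\cdot,t)$ are uniformly H\"older continuous with exponent
$1/2$. Let $t$ be small. By \eqref{early} and the mean value theorem, each subinterval of $[1/N,N]$
of length $t^{1/3}$ contains a point where $\frac12\le r_x\le2$. At such a point $G=o(1)$, so
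$W=O(t^{2/3})+o(1)$. H\"older continuity then gives $|G|\le Ct^{1/6}+o(1)$ on all of $[1/N,N]$.

For $0<s_0\le s\le t$ the bound on $D$ gives $G(x,t)-G(x,s)\le5\eps\log(S/s_0)$. We combine the last
two estimates and let $s_0\to0$ after $j\to\infty$. The result is
\begin{equation}\label{Gmon}
G(x,t)\le G(x,s)+o(1)\qquad\text{for }0\le s\le t\le S .
\end{equation}

\emph{Step 2: the momentum.} By the Cauchy--Schwarz inequality,
$\int_0^r|D|s\,ds\le r^{1/2}(\int_0^rD^2s^2ds)^{1/2}$. So \eqref{idP} and \eqref{facts} give
\begin{equation}\label{PG}
\dot P=r^2\dot G+e,\qquad \int_0^S|e|\,dt\le C\sqrt\eps .
\end{equation}
Suppressing $x$, we integrate by parts and find, for $s\le t$,
\begin{equation}\label{parts}
P(t)-P(s)=r(s)^2\big(G(t)-G(s)\big)+\int_s^t\big(G(t)-G(t')\big)\,2r^2q\,dt'+o(1).
\end{equation}
By \eqref{facts} and \eqref{Gmon},
\begin{equation}\label{Pmon}
P(x,t)\le P(x,s)+o(1)\qquad\text{for }0\le s\le t\le S .
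\end{equation}
Now fix $c_0>0$ and suppose that $v(x,t)\ge c_0$. Then $G(x,t)\ge-o(1)$. Since $G(x,0)=0$,
\eqref{Gmon} shows that $G(x,s)=o(1)$ for all $s\le t$. By \eqref{parts}, $P(x,s)=P_U^0(x)+o(1)$ for
these $s$. Consequently the function
\[
Z_j(x,t)=\int_0^xr\,dm=\frac{x^4}4+\int_0^tP\,dt'
\]
satisfies
\begin{equation}\label{obst}
Z_j\le Z_U^0+o(1)\ \text{ everywhere},\qquad Z_j=Z_U^0+o(1)\ \text{ where } v\ge c_0 .
\end{equation}

\emph{Step 3: identification of the limit.} Fix $t$. The functions $Z_j(\cdot,t)$ are convex in $m$
and locally uniformly Lipschitz on $[0,\infty)$. Let $Z_*$ be a limit point. Then $Z_*\le Z_U^0$, and
$Z_*/m\to\infty$ because $r\ge x/2$. Since $c_0$ is arbitrary, \eqref{obst} shows that $v\to0$
locally uniformly on $\{Z_*<Z_U^0\}$. As $(r^3)_x=3x^2v$, the function $Z_*$ is affine in $m$ on
each component of that set. By Lemma \ref{lem:sticky}(i), $Z_*=Z_U(\cdot,t)$. Hence $Z_j\to Z_U$,
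and $r_j(x,t)\to r_U(x,t)$ by convexity. The convergence is uniform in $t$, because the limit is
continuous and $r_j(x,\cdot)$ is nondecreasing up to $o(1)$. This proves (i).

\emph{Step 4: the squeezing.} Fix $x$. We know that $\int_0^tP_j\to\int_0^tP_U$ for all $t$. With
\eqref{Pmon}, this implies $P_j(\tau)\to P_U(\tau)$ at every continuity point $\tau\in(0,S)$. For
such $\tau$, \eqref{PG} gives
\[
G(\tau)=\frac{P_j(\tau)}{r_j(\tau)^2}-\frac{P_j(0)}{x^2}+2\int_0^\tau\frac{P_jq_j}{r_j^2}\,dt+o(1).
\]
We may replace $P_j$ by $P_U$ in the integral. Near $t=0$ this is justified by \eqref{early}, and
elsewhere by $|q|\le2/t$ and dominated convergence. Integrating by parts once more,
$G(\tau)=\int_{[0,\tau]}r_j^{-2}\,dP_U+o(1)$. Now (ii) follows from (i).
\end{proof}

\subsection{The final shape of a fluid element}

We return to the original variables.

\begin{proposition}\label{prop:frozen}
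There is $c>0$ such that $\Pi(x)\ge c\,a(x)$ for small $x$. For every $\beta>0$ there are $M\ge1$
and $x_0>0$, independent of $\delta$ and $T_*$, such that under \eqref{boot}
\begin{equation}\label{frozen}
|\log\lambda(x,t)+\Pi(x)|\le\beta\,\Pi(x)\qquad\text{for}\quad
M\delta\le x\le x_0,\quad \frac{Mx^2}{a(x)}\le t\le T_* .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{prof}, \eqref{Piscale} and Lemma \ref{lem:sticky}(iv). If
\eqref{frozen} were false, it would fail along sequences with $x_j\to0$, $\delta_j/x_j\to0$ and
$t_ja(x_j)/x_j^2\to\infty$. Take $\ell_j=x_j$ and pass to a limit profile $U$. Let $\tau$ be a
continuity point of $P_U(1,\cdot)$, and let $s_j=\tau\eps_jx_j^2$. By Proposition
\ref{prop:inv}(ii) with $S=2\tau$, and by \eqref{tail},
\[
\eps_j\log\lambda(x_j,s_j)\to-\Pi_U(1;\tau),\qquad
\eps_j\,|\log\lambda(x_j,t_j)-\log\lambda(x_j,s_j)|\le C/\tau+\eps_j .
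\]
Letting $\tau\to\infty$, we get $\eps_j\log\lambda(x_j,t_j)\to-\Pi_U(1)<0$. In view of
\eqref{Piscale}, this is a contradiction.
\end{proof}

\section{The threshold for cavitation}\label{sec5}

\subsection{Construction of the weak solution}

In this subsection we assume \eqref{H0}, \eqref{H1}, and either $a\equiv1$ or \eqref{H2}.

\begin{proposition}\label{prop:close}
There is $T>0$ such that, for all small $\delta$, the regularized solution exists on $[0,T]$ and
satisfies \eqref{boot} there.
\end{proposition}

\begin{proof}
For small $\delta$, \eqref{boot} holds strictly at $t=0$. Suppose that it holds on $[0,T_*]$ with
$T_*\le T$. By \eqref{lam}, \eqref{oleinik} and \eqref{crude},
\begin{equation}\label{vlow}
v=\lambda\,(r/x)^3\ge e^{-Ca(x)}(r/x)^3\ge\tfrac18e^{-Ca(x)} .
\end{equation}
If $a\equiv1$, this bounds the density by a constant.

Assume \eqref{H2}, take $\beta=1/2$ in Proposition \ref{prop:frozen}, and set $x_\delta=M\delta$. If
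$T$ is small, then \eqref{frozen} applies whenever $x_\delta\le x\le\sqrt t$ and gives
$\lambda\le1/2$ there. For such $x$, \eqref{lam} and $r(\sqrt t,t)\ge\sqrt t/2$ imply
$r/x\ge\frac12(\sqrt t/x)^{1/2}$.

For $x\le x_\delta$ we use \eqref{idv}. Since $|u|\le2r/\theta$ and $r\ge x/2$, the first three terms
on its right side are bounded by $Cx/t_\delta$. With \eqref{pint} and \eqref{slow} we get
\[
|\log v(x,t)-\log v(x_\delta,t)|\le Cx_\delta^2/t_\delta+1\le Ca(x_\delta).
\]
Let $X=\max(x,x_\delta)$. Combining these bounds with \eqref{vlow} and \eqref{slow}, we obtain for
all $x$
\[
v\ge c\,e^{-Ca(X)}\max\Big(1,\frac{\sqrt t}X\Big)^{3/2}
\ge c\,X^{\frac1{10\gamma}}\max\Big(1,\frac{\sqrt t}X\Big)^{3/2}
\ge c\,\theta^{\frac1{20\gamma}} .
\]
The last step uses $\max(X^2,t)\ge\theta/2$. So in both cases $\rho,p\le C\theta^{-1/20}$. For small
$T$ and $\delta$ this improves \eqref{boot} by a factor $2$.

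It remains to see that, for fixed $\delta$, the solution cannot break down while \eqref{boot} holds.
By \eqref{boot} and \eqref{oleinik}, $v$ and $r/x$ are bounded above and below, and $q$ is bounded.
Since $p_x=-\gamma p(\log v)_x$, \eqref{idv} and Gronwall's lemma bound $(\log v)_x$, and hence
$\rho_r$. Multiplying $\rho(u_t+uu_r)+p_r=D_r$ by $r^2u_t$ gives $\cD'\le C_\delta(1+\cD)$. The
continuation criterion of Section \ref{sec2} applies, and the claim follows by continuity.
\end{proof}

By a \emph{finite energy weak solution} we mean, as in \cite{Lions,FNP}, a pair with
$0\le\rho\in L^\infty(0,T;L^\gamma)$ and $\bu\in L^2(0,T;H^1_0)$ such that \eqref{NS}, \eqref{data}
hold in distributions on $\Omega\times[0,T)$, the continuity equation holds in the renormalized
sense, and the energy inequality holds for a.e.\ $t$. In particular, the momentum equation is
required to hold across any vacuum region.

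\begin{theorem}\label{thm:exist}
Every sequence $\delta\to0$ has a subsequence along which $(\rho^\delta,\bu^\delta)$ converges to a
radial finite energy weak solution on $[0,T]$, with $\rho\le t^{-1/10}$. The particle maps converge
locally uniformly on $(0,1]\times[0,T]$ to a function $r(x,t)$. Let
\[
R(t)=\lim_{x\to0}r(x,t).
\]
Then, for every $t$, the density vanishes a.e.\ in $\{r<R(t)\}$ and is bounded away from zero on
compact subsets of $\{R(t)<r\le1\}$.
\end{theorem}

\begin{proof}
Fix $x_1>0$. By \eqref{crude} and \eqref{oleinik}, $r_x^\delta$ and $v^\delta$ are bounded above and
below on $[x_1,1]\times[0,T]$, uniformly in $\delta$. Also $|u|\le r^{-1/2}\cD^{1/2}$. So along a
subsequence $r^\delta\to r$ locally uniformly, with $r(\cdot,t)$ bi-Lipschitz on $[x_1,1]$, and
$\bu^\delta\rightharpoonup\bu$ in $L^2(0,T;H_0^1)$.

By \eqref{idv}, \eqref{energy}, \eqref{pint} and Gronwall's lemma, $(\log v^\delta)_x$ is bounded in
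$L^1(x_1,1)$ for each $t$. Thus $\rho^\delta(\cdot,t)$ has uniformly bounded variation on
$[r^\delta(x_1,t),1]$. The mass inside that radius is $x_1^3/3$, which is arbitrarily small. Hence
$\rho^\delta(\cdot,t)$ is precompact in $L^1(\Omega)$. Every limit point satisfies
$\int_0^{r(x,t)}\rho s^2ds=x^3/3$ for all $x>0$. This determines it: $\rho=x^2/(r^2r_x)$ for
$r>R(t)$, and $\rho=0$ for $r<R(t)$. So $\rho^\delta(t)\to\rho(t)$ in $L^1$ for every $t$. By
\eqref{boot}, the density and the pressure converge in $L^2(\Omega\times(0,T))$.

On $[t_0,T]$ with $t_0>0$, the functions $\rho^\delta$ and $\bu^\delta$ are uniformly bounded, and
$(\rho^\delta\bu^\delta)_t$ is bounded in $L^2(t_0,T;H^{-1})$. Therefore
$\rho^\delta\bu^\delta\to\rho\bu$ in $C([t_0,T];H^{-1})$, and
$\rho^\delta\bu^\delta\otimes\bu^\delta\rightharpoonup\rho\bu\otimes\bu$. By \eqref{energy}, the
interval $(0,t_0)$ contributes $O(t_0)$ to the convective term. Since $u_0^\delta\to u_0$ in
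$L^2(\Omega)$, the weak formulation passes to the limit, and the energy inequality follows by lower
semicontinuity. The solution is renormalized because $\rho\in L^2(\Omega\times(0,T))$ \cite{DL}.
\end{proof}

We call these solutions \emph{limit solutions}. The results below hold for each of them.

\subsection{Data of critical size}

\begin{theorem}\label{thm:crit}
Let \eqref{H1} hold with $a\equiv1$ and any $A$. Then every limit solution has bounded density, and
$R(t)=0$ for $0\le t\le T$.
\end{theorem}

\begin{proof}
The density is bounded by \eqref{vlow}. By \eqref{crude}, $\lambda\ge c>0$. Then \eqref{lam} and
$r(1,t)=1$ give $r^\delta(x,t)\le x^c$, and this bound passes to the limit.
\end{proof}

\subsection{The integral test and the critical constant}

\begin{theorem}\label{thm:test}
Assume \eqref{H0}--\eqref{H2}, let $\Pi$ be given by \eqref{Piintro}, and consider any limit
solution.
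\begin{itemize}
\item[(i)] If $\int_0e^{-(1+\beta)\Pi(x)}dx/x=\infty$ for some $\beta\in(0,1)$, then $R(t)=0$ for all
$t\in[0,T]$.
\item[(ii)] If $\int_0e^{-(1-\beta)\Pi(x)}dx/x<\infty$ for some $\beta\in(0,1)$, then $R(t)>0$ for all
$t\in(0,T]$. Moreover, as $t\to0$,
\begin{equation}\label{radius}
R(t)\sim R_*(t):=\inf_{x>0}\Big(\frac{3x}4+\frac{3t}{x^3}\int_0^xu_0(y)\,y^2dy\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $M,x_0$ correspond to $\beta$ in Proposition \ref{prop:frozen}. Fix $t>0$, and let
$0<x_1<x_2\le x_0$ with $Mx_2^2/a(x_2)\le t$. For $\delta\le x_1/M$, \eqref{frozen} holds on
$[x_1,x_2]$. We insert it in \eqref{lam} and let $\delta\to0$:
\begin{equation}\label{two}
\int_{x_1}^{x_2}e^{-(1+\beta)\Pi}\,\frac{dx}x\le\log\frac{r(x_2,t)}{r(x_1,t)}
\le\int_{x_1}^{x_2}e^{-(1-\beta)\Pi}\,\frac{dx}x .
\end{equation}
Letting $x_1\to0$ proves (i) and the first claim in (ii).

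To prove \eqref{radius}, let $t_j\to0$ and define $\ell_j$ by $\ell_j^2/a(\ell_j)=t_j$. Pass to a
limit profile $U$. For large $j$ we have $Z^0_{U_j}(x,1)/m\ge3/(2Ax)$ when $x\le1$, and
$Z^0_{U_j}(x,1)/m\ge3x/4$ for all $x$. So the minimum points of these quotients stay in a compact
subset of $(0,\infty)$, and
\[
R_*(t_j)/\ell_j\to R_U:=\min_{x>0}Z_U^0(x,1)/m>0 .
\]
If the minimum is attained at $b_0$, then $Z_U(\cdot,1)=R_Um$ on $[0,b_0]$. Fix
$0<b<\min(b_0,M^{-1/2})$, so that $r_U(b,1)=R_U$. Choose $\delta_j$, from the sequence that defines
the solution, so small that $\delta_j/\ell_j\to0$ and
$|r^{\delta_j}(b\ell_j,t_j)-r(b\ell_j,t_j)|\le\ell_j/j$. Proposition \ref{prop:inv}(i) gives
$r(b\ell_j,t_j)/\ell_j\to R_U$. By the choice of $b$, \eqref{two} applies with $x_2=b\ell_j$ and
$t=t_j$. Hence
\[
0\le\log\frac{r(b\ell_j,t_j)}{R(t_j)}\le\int_0^{b\ell_j}e^{-(1-\beta)\Pi}\,\frac{dx}x\to0 .
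\]
Thus every sequence $t_j\to0$ has a subsequence along which $R(t_j)/R_*(t_j)\to1$.
\end{proof}

\begin{corollary}\label{cor}
Let $u_0\in C^\infty(0,1]$ be nonnegative and vanish near $r=1$. Suppose that
\[
\lim_{r\to0}\frac{r\,u_0(r)}{\log\log(1/r)}=K\in(0,\infty),\qquad
\limsup_{r\to0}\frac{r^2u_0'(r)}{\log\log(1/r)}<\infty .
\]
If $K<27/2$, then every limit solution has $R\equiv0$ on $[0,T]$. If $K>27/2$, then every limit
solution has $R>0$ on $(0,T]$, and
\[
R(t)\sim3\Big(\frac K2\,t\log\log\frac1t\Big)^{1/2}\qquad\text{as }t\to0 .
\]
\end{corollary}

\begin{proof}
Hypotheses \eqref{H0}--\eqref{H2} hold with $a(r)=1+K\log\log(e/r)$ and $A$ large. The only limit
profile is $U=1/x$. By \eqref{227} and \eqref{Piscale},
\[
e^{-\Pi(x)}=\big(\log(1/x)\big)^{-2K/27+o(1)}\qquad\text{as }x\to0 .
\]
The integral $\int_0(\log(1/x))^{-k}dx/x$ converges exactly when $k>1$, so Theorem \ref{thm:test}
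gives the dichotomy. By \eqref{inner}, $R_U=3/\sqrt2$. The solution $\ell$ of $\ell^2=t\,a(\ell)$
satisfies $\ell^2\sim Kt\log\log(1/t)$, and the formula for $R(t)$ follows.
\end{proof}

In the original units the Reynolds number is $\bar\rho\,ru_0/\nu$, which gives \eqref{Kcr}.

\section{Conclusions, open problems}

For the radial outflows considered here, cavitation is decided by how much each dyadic shell of
fluid is flattened. A shell with Reynolds number $a$ is flattened by a factor that is exponentially
small in $a$, and a cavity opens when these factors are summable. With a bounded Reynolds number
they are bounded below. This is why scale-invariant data do not cavitate, in contrast with the
elastic problem of \cite{PS,MT}, and why the threshold lies at the level of an iterated logarithm.
The pressure affects the time of existence $T$ but not the test.

Several questions are not answered here. The test \eqref{test} leaves a borderline, which includes
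$K=K_{cr}$. Deciding it would require the corrections to $\Pi$ that come from the viscous structure
of the shell. The lower bound in \eqref{H2} was used to keep the pressure small, and we have no
criterion for lacunary data with unbounded Reynolds number, or for data with strong inflow. Our
statements concern limit solutions on a short time interval. We do not claim uniqueness among all
weak solutions, and we do not know whether the threshold survives perturbations that break the
symmetry.

\begin{thebibliography}{99}\small
\bibitem{Ball} J.\,M. Ball, Discontinuous equilibrium solutions and cavitation in nonlinear
elasticity, \emph{Philos. Trans. Roy. Soc. London A} 306 (1982), 557--611.
\bibitem{Boudin} L. Boudin, A solution with bounded expansion rate to the model of viscous
pressureless gases, \emph{SIAM J. Math. Anal.} 32 (2000), 172--193.
\bibitem{BG} Y. Brenier and E. Grenier, Sticky particles and scalar conservation laws,
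\emph{SIAM J. Numer. Anal.} 35 (1998), 2317--2328.
\bibitem{CHZ} G.-Q. Chen, Y. Huang and S. Zhu, Global spherically symmetric solutions of the
multidimensional full compressible Navier--Stokes equations with large data, arXiv:2208.05094.
\bibitem{CZZ} G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the degenerate
compressible Navier--Stokes equations with large initial data of spherical symmetry,
arXiv:2512.18545.
\bibitem{CCK} Y. Cho, H.\,J. Choe and H. Kim, Unique solvability of the initial boundary value
problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.
\bibitem{CK} Y. Cho and H. Kim, On classical solutions of the compressible Navier--Stokes equations
with nonnegative initial densities, \emph{Manuscripta Math.} 120 (2006), 91--129.
\bibitem{Danchin} R. Danchin, Well-posedness in critical spaces for barotropic viscous fluids with
truly not constant density, \emph{Comm. Partial Differential Equations} 32 (2007), 1373--1397.
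\bibitem{DGJ} K. DeVault, P. Gremaud and H.\,K. Jenssen, Numerical investigation of cavitation in
multidimensional compressible flows, \emph{SIAM J. Appl. Math.} 67 (2007), 1675--1692.
\bibitem{DL} R.\,J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and
Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{ERS} W. E, Yu. Rykov and Ya. Sinai, Generalized variational principles, global weak
solutions and behavior with random initial data for systems of conservation laws arising in
adhesion particle dynamics, \emph{Comm. Math. Phys.} 177 (1996), 349--380.
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined
weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.
\bibitem{GI} P. Germain and T. Iwabuchi, Self-similar solutions for compressible Navier--Stokes
equations, arXiv:1903.09958.
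\bibitem{Hoff} D. Hoff, Spherically symmetric solutions of the Navier--Stokes equations for
compressible, isothermal flow with large, discontinuous initial data, \emph{Indiana Univ. Math. J.}
41 (1992), 1225--1302.
\bibitem{HJ} D. Hoff and H.\,K. Jenssen, Symmetric nonbarotropic flows with large data and forces,
\emph{Arch. Ration. Mech. Anal.} 173 (2004), 297--343.
\bibitem{HS} D. Hoff and J. Smoller, Non-formation of vacuum states for compressible Navier--Stokes
equations, \emph{Comm. Math. Phys.} 216 (2001), 255--276.
\bibitem{JZ} S. Jiang and P. Zhang, On spherically symmetric solutions of the compressible
isentropic Navier--Stokes equations, \emph{Comm. Math. Phys.} 215 (2001), 559--581.
\bibitem{KS} A.\,V. Kazhikhov and V.\,V. Shelukhin, Unique global solution with respect to time of
initial-boundary value problems for one-dimensional equations of a viscous gas,
\emph{J. Appl. Math. Mech.} 41 (1977), 273--282.
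\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible
Models}, Oxford University Press, 1998.
\bibitem{MT} A. Miroshnikov and A.\,E. Tzavaras, On the construction and properties of weak
solutions describing dynamic cavitation, \emph{J. Elasticity} 118 (2015), 141--185.
\bibitem{NSa} L. Natile and G. Savar\'e, A Wasserstein approach to the one-dimensional sticky
particle system, \emph{SIAM J. Math. Anal.} 41 (2009), 1340--1365.
\bibitem{NP} A. Novotn\'y and M. Pokorn\'y, Continuity equation and vacuum regions in compressible
flows, arXiv:1902.03329.
\bibitem{PS} K.\,A. Pericak-Spector and S.\,J. Spector, Nonuniqueness for a hyperbolic system:
cavitation in nonlinear elastodynamics, \emph{Arch. Rational Mech. Anal.} 101 (1988), 293--317.
\bibitem{XY} Z. Xin and H. Yuan, Vacuum state for spherically symmetric solutions of the
compressible Navier--Stokes equations, \emph{J. Hyperbolic Differ. Equ.} 3 (2006), 403--442.
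\end{thebibliography}

\end{document}
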